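\documentclass{article}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\title{\bf Degree of secant varieties and number of\\ Waring decompositions via Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study forms of fixed degree $d$ in $n\to\infty$ variables. Let $N$ be the dimension of the space of these forms. For $d\ge7$ and $n$ dividing $N$, we prove that a general form has $d^{(1-o(1))N}$ minimal Waring decompositions. We also determine the exponential growth rate of the degree of every proper secant variety of the Veronese variety. For $3\le d\le6$ we obtain this rate up to any fixed fraction, smaller than one, of the generic rank.
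\end{abstract}

\tableofcontents

\section{Introduction}

A Waring decomposition writes a symmetric tensor as a sum of tensors of rank one. Such decompositions go back to Sylvester, and they are now used in signal processing and statistics \cite{Lan}. Fix $d\ge3$ and put
\[
S=\Sym^d\C^n,\qquad N=N_d(n)=\dim S=\binom{n+d-1}{d}.
\]
For $sn\le N$ consider the map
\[
\Phi_s:(\C^n)^s\longrightarrow S,\qquad (a_1,\dots,a_s)\longmapsto a_1^d+\dots+a_s^d .
\]
The closure of its image is the cone over the $s$-th \emph{secant variety} $\sigma_s\subset\mathbb P(S)$ of the Veronese variety. Assume $n\ge7$. Then this cone has dimension $sn$ \cite{AH}, and for $sn<N$ its general point has a unique decomposition \cite{COV}. If $n$ divides $N$, as happens whenever $\gcd(n,d)=1$, a general form has finitely many decompositions of the minimal length $N/n$. We denote their number by $w(d,n)$.

Much less is known about $\deg\sigma_s$ and $w(d,n)$. Finding the degrees is posed as an open problem in \cite{BDHM}. There are formulas for $s=2$ \cite{CS}, for $s=3$ under a positivity assumption \cite{Choi}, and in a range of cases with $n\le3$ \cite{ES}. Apart from binary forms, only finitely many values $w(d,n)$ have been found, by syzygies \cite{RS} or numerically \cite{HOOS}. Galuppi and Mella proved that $w(d,n)\ge2$ outside the classical cases \cite{GM}. Ciliberto and Russo bounded $w(d,n)$ from below by the degree of a tangential projection \cite{CR}, a number that cannot exceed $d^{n-1}$. In the other direction, B\'ezout's theorem gives $\deg\sigma_s\le d^{sn}$ and $w(d,n)\le d^N$.

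We show that these upper bounds have the correct exponent.

\begin{theorem}[Growth of degrees and of the number of decompositions]\label{thm:main}
Fix $d\ge3$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] For every $\alpha<1$, uniformly in $1\le s\le\alpha N/n$,
\[
\deg\sigma_s=d^{(1-o(1))sn}.
\]
If $d\ge7$, this holds uniformly in the whole range $1\le s<N/n$.
\item[(b)] If $d\ge7$ and $n$ divides $N$, then
\[
w(d,n)=d^{(1-o(1))N}.
\]
\end{enumerate}
\end{theorem}

The theorem gives the leading term of the logarithm, not an exact formula. We do not prove (b) for $3\le d\le6$. The condition $d\ge7$ comes from Proposition~\ref{prop:fresh}.

\begin{example}
For septics and $7\nmid n$ we get $\log_7w(7,n)\sim n^7/5040$, while the tangential projection can give at most $n-1$. For cubics and $s=\lfloor n^2/12\rfloor$, about half the generic rank, we get $\log_3\deg\sigma_s\sim n^3/12$.
\end{example}

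Both numbers measure the size of a computation. The degree is the number of paths in the homotopy membership test of \cite{BDHM}, and $w(d,n)$ is the length of the list produced by the monodromy method of \cite{HOOS}. By Theorem~\ref{thm:main}, this list is exponentially long in the number of coefficients of the form.

Section~\ref{sec:prelim} expresses the degree as a Gaussian integral and collects the probabilistic tools. In Section~\ref{sec:bm} we use Brownian motion to construct a measure adapted to this integral. Section~\ref{sec:spec} bounds the small singular values of the differential of $\Phi_s$ under that measure, and Section~\ref{sec:vol} deduces a lower bound for the integral. In Section~\ref{sec:rec} a recursion on the number of variables takes us to the generic rank and completes the proof.

\section{Preliminaries}\label{sec:prelim}

The space $S\subset(\C^n)^{\otimes d}$ carries the tensor norm $|\cdot|$, and $\Sym$ is the orthogonal projection onto it. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The closed unit ball of $\C^n$ is $\B$, and $\upsilon$ is the uniform probability measure on its boundary. Throughout, $n$ is large and
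\[
r=\lfloor N/n\rfloor,\qquad D=rn,\qquad \eps=(\log n)^{-2}.
\]
Positive constants $C,c$ may depend on $d$ and on two fixed parameters $\lambda,\eta$ introduced below, but not on $n$. An event is \emph{overwhelming} if it fails with probability $O(n^{-A})$ for every $A$.

We use the Alexander--Hirschowitz theorem \cite{AH} in the following form. For $k\ge3$, $n\ge6$ and general $c_1,\dots,c_s\in\C^n$, the spaces $c_i^{k-1}\C^n$ span a space of dimension $\min(sn,N_k(n))$.

\subsection{Terracini matrices}
For $b\in\B$ define $E(b):\C^n\to S$ by
\[
E(b)v=\Sym\bigl(b^{\otimes(d-1)}\otimes L_bv\bigr),\qquad L_b=\sqrt d\,I+(1-\sqrt d)\,bb^*.
\]
On $\B$ we have $\|E(b)\|\le C$ and $\|E(b)-E(b')\|\le C|b-b'|$. If $|b|=1$, then $E(b)$ is an isometry onto $b^{d-1}\C^n$. For $a\ne0$ with \emph{direction} $b=a/|a|$, the differential of $a\mapsto a^d$ is $E(b)H(a)^{1/2}$, where
\[
H(a)=d\,|a|^{2d-2}\bigl(I+(d-1)bb^*\bigr).
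\]
For a list $(b_1,\dots,b_s)$ we put $E_j=E(b_j)$. We call $E=[E_1\ \cdots\ E_s]$ its \emph{Terracini matrix}, and we write $M=E^*E$. For a list $a$ of nonzero vectors, $E$ and $M$ refer to the directions, $H$ is block diagonal with blocks $H(a_j)$, and $d\vol=\det H\,da$. The differential of $\Phi_s$ is $J=EH^{1/2}$.

\subsection{The degree as a Gaussian integral}
Let $\delta_s=\delta_s(n)$ be the degree of the composition of $\Phi_s$ with a general linear map $S\to\C^{sn}$. Accounting for the order of the summands and for roots of unity,
\begin{equation}\label{eq:delta}
\delta_s=d^s\,s!\,\deg\sigma_s\quad(sn<N),\qquad \delta_s=d^s\,s!\,w(d,n)\quad(sn=N).
\end{equation}
We have $\delta_1=d^n$. The map $\Phi_{s+s'}$ is $\Phi_s\times\Phi_{s'}$ followed by a linear map, and degrees of cones multiply under products. Hence
\begin{equation}\label{eq:submult}
\delta_{s+s'}\le\delta_s\,\delta_{s'},\qquad \delta_s\le d^{sn}.
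\end{equation}

By the kinematic formula \cite{How}, a $k$-dimensional algebraic cone $Y$ in a Hermitian space meets the ball of radius $x$ about its vertex in a set of volume $\deg(Y)\pi^kx^{2k}/k!$. Therefore
\begin{equation}\label{eq:cone}
\deg Y=(\beta/\pi)^k\int_Ye^{-\beta|y|^2}\,dy\qquad\text{for every }\beta>0.
\end{equation}
The area formula turns this into
\begin{equation}\label{eq:gauss}
\delta_s=(\beta/\pi)^{sn}\int e^{-\beta|\Phi_s|^2}\det(J^*J)\,da=(\beta/\pi)^{sn}\int e^{-\beta|\Phi_s|^2}\det M\,d\vol .
\end{equation}
The degrees of subspace varieties \cite{BS} and of tensor train varieties \cite{RoS} were also obtained from their volumes. In those cases the integrals can be evaluated exactly.

\subsection{Entropy and concentration}
We write $\KL(P\,|\,Q)$ for relative entropy. It does not increase when the same Markov kernel is applied to both measures, and
\begin{equation}\label{eq:entropy}
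\int\log_+\frac{dP}{dQ}\,dP\le\KL(P\,|\,Q)+1,\qquad P(A)\le\frac{\KL(P\,|\,Q)+\log2}{\log(1/Q(A))}.
\end{equation}
A probability measure $\mu$ on a Euclidean space is called \emph{concentrated} if $W_2(P,\mu)^2\le(C/n)\KL(P\,|\,\mu)$ for all $P$, where $W_2$ is the quadratic Wasserstein distance. The measure $\upsilon$ is concentrated. The property passes to $C$-Lipschitz images and, with the same constant, to products. It has the following consequences \cite{Led,OV}.
\begin{enumerate}
\item[(C1)] If $\mu(A)\ge\frac12$ and $\operatorname{dist}(A,A')\ge K\ge1$, then $\mu(A')\le e^{-cnK^2}$.
\item[(C2)] If $f$ is $L$-Lipschitz, then $\mu(|f-\E f|>x)\le Ce^{-cnx^2/L^2}$.
\item[(C3)] If $F$ is smooth with values in a Hilbert space and $p\ge2$, then $\|F-\E F\|_{L^p}\le C_pn^{-1/2}\|\nabla F\|_{L^p}$. Here $|\nabla F|^2$ is the sum of the squared norms of the partial derivatives.
\end{enumerate}
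For $p=2$, (C3) is the Poincar\'e inequality. Applying that inequality to $|F-\E F|^p$ takes one from $p$ to $2p$, and we only need powers of two.

We use two further facts. A nonnegative polynomial $f$ of degree at most $k$ on the sphere satisfies $\|f\|_{L^p(\upsilon)}\le C_{p,k}\E_\upsilon f$, by hypercontractivity \cite{Bec}. Finally, let $X$ be a sum of independent positive semidefinite $k\times k$ matrices of norm at most $\delta$. The matrix Chernoff bounds \cite{Tro} state that
\begin{equation}\label{eq:chernoff}
\begin{aligned}
\Pr(\lambda_{\min}(X)\le m/2)&\le k\,e^{-m/(8\delta)}&&\text{if }\E X\ge mI,\\
\Pr(\|X\|\ge x)&\le k\,2^{-x/\delta}&&\text{if }x\ge6\|\E X\|.
\end{aligned}
\end{equation}

\section{Brownian motion on regularized cones}\label{sec:bm}

To bound \eqref{eq:gauss} from below we need many lists $a$ for which $|\Phi_s(a)|$ is small and $\det M$ is not too small. Independent summands do not cancel enough to give the B\'ezout exponent. We therefore start from independent summands and let them move by Brownian motion on a cone of known degree, which we deform slowly towards the secant cone. The resulting summands are dependent, but they retain the concentration properties of the initial ones.

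\subsection{The regularized cones}
Let $Z=(\C^n\setminus0)^r$ and $u(a)=\sum_i|a_i|^{2d}$. For $\lambda>0$ consider the immersion
\[
y_\lambda:Z\longrightarrow S^{r+1},\qquad y_\lambda(a)=\bigl(\sqrt\lambda\,a_1^d,\dots,\sqrt\lambda\,a_r^d,\Phi_r(a)\bigr).
\]
It induces the K\"ahler metric $H^{1/2}(\lambda+M)H^{1/2}$. It has degree $d^r$ onto its image, whose closure is linearly isomorphic to a product of $r$ Veronese cones. By \eqref{eq:cone}, for each $t>0$ the measure
\begin{equation}\label{eq:gamma}
d\gamma_{\lambda,t}=d^{-D}\Bigl(\frac n{\pi t}\Bigr)^De^{-n(\lambda u+|\Phi_r|^2)/t}\det(\lambda+M)\,d\vol
\end{equation}
has total mass one.

Let $\Delta$ be the Laplacian of this metric. Since the metric is K\"ahler, the diffusion with generator $\Delta/(4n)$ has no drift in holomorphic coordinates. It solves
\begin{equation}\label{eq:sde}
da=n^{-1/2}H^{-1/2}(\lambda+M)^{-1/2}\,dW,
\end{equation}
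where $W$ is a complex Brownian motion in $\C^D$ with $\E|W_k(t)|^2=t$.

\begin{lemma}\label{lem:heat}
The solution of \eqref{eq:sde} stays in $Z$ for all times. In time $t'$ it carries $\gamma_{\lambda,t}$ to $\gamma_{\lambda,t+t'}$. For any initial law with $\E u<\infty$,
\[
\frac d{dt}\E u=\frac1n\E\tr(\lambda+M)^{-1},\qquad \frac d{dt}\E|\Phi_r|^2\le r .
\]
\end{lemma}

\begin{proof}
Each $a_i^d$ is a conformal local martingale with covariance rate
\begin{equation}\label{eq:cov}
n^{-1}E_i\bigl((\lambda+M)^{-1}\bigr)_{ii}E_i^*\le(n\lambda)^{-1}E_iE_i^* .
\end{equation}
So it does not explode. Each of its coordinates is a planar Brownian motion run at bounded speed, and one that starts away from zero never reaches zero. Taking traces in \eqref{eq:cov} gives the formula for $\E u$. The covariance rate of $\Phi_r$ is $n^{-1}E(\lambda+M)^{-1}E^*$, whose trace is at most $r$.

On a complex cone of dimension $D$ we have $\Delta|y|^2=4D$ and $|\nabla|y|^2|^2=4|y|^2$. Hence $f_t=t^{-D}e^{-n|y_\lambda|^2/t}$ solves $\partial_tf=\Delta f/(4n)$. The heat semigroup gives the minimal nonnegative solution, so the image of $\gamma_{\lambda,t}$ is at most $\gamma_{\lambda,t+t'}$. Both have mass one, so they agree.
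\end{proof}

\subsection{A concentrated measure of small relative entropy}

\begin{proposition}\label{prop:measure}
Fix $\lambda,\eta\in(0,1)$. There are $t\in[1,C]$, an exchangeable probability measure $\nu$ on $Z$, and a probability measure $\mu$ on $\B^r$ with the following properties.
\begin{enumerate}
\item[(i)] $\KL(\nu\,|\,\gamma_{\lambda,t})\le3\eta D$.
\item[(ii)] Under $\nu$ we have $|a_i|\le C$ for all $i$, and $\E|\Phi_r|^2\le Cr$.
\item[(iii)] The measure $\mu$ is concentrated. It is invariant under permutations, under the diagonal action of $\mathrm U(n)$, and under multiplication of any one vector by a $d$-th root of unity.
\item[(iv)] The law $\bar\nu$ of the directions under $\nu$ satisfies $\bar\nu\le2\mu$ and $\KL(\bar\nu\,|\,\upsilon^{\otimes r})\le CD$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the initial law.} Put $\lambda_0=t_0=1/\eta$. At time $t_0$ let the $a_i$ be independent complex Gaussian vectors with covariance $I/n$. Let $\gamma_0$ be the probability measure $d^{-D}(n/\pi)^De^{-nu}\,d\vol$. With $x=|a_1|^2$, the entropy of the Gaussian law relative to $\gamma_0$ is
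\[
r\bigl(n\,\E[x^d-x-(d-1)\log x]-\log d\bigr)=o(D).
\]
Moreover $d\gamma_{\lambda_0,t_0}/d\gamma_0\ge e^{-\eta n|\Phi_r|^2}$ and $\E|\Phi_r|^2=\E u=(1+o(1))r$. So the entropy relative to $\gamma_{\lambda_0,t_0}$ is at most $(\eta+o(1))D$.

\emph{Step 2: lowering the parameter.} Choose an integer $K$ so large that $h=K^{-1}\log(\lambda_0/\lambda)$ satisfies $h\le1$ and $3Kh^2\le\eta$. Put $\lambda_k=\lambda_0e^{-kh}$. For $0\le k<K$ we run \eqref{eq:sde} with parameter $\lambda_k$ on a deterministic interval $[t_k,t_{k+1}]$. By Lemma~\ref{lem:heat}, the entropy relative to $\gamma_{\lambda_k,t}$ does not increase on this interval.

To define $t_{k+1}$, let $U(t)=\lambda_k\E u/r$. Then
\[
U'=D^{-1}\,\E\tr\lambda_k(\lambda_k+M)^{-1}\in[0,1].
\]
The bound $U\le2t$ holds initially. It is preserved by the motion and by lowering the parameter. Let $t_{k+1}$ be the first $t\ge t_k$ with $U'-U/t\le h$. Since $t\,(U/t)'=U'-U/t$ and $0\le U/t\le2$, we have $t_{k+1}\le e^{2/h}t_k$.

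At $t=t_{k+1}$, replacing $\lambda_k$ by $\lambda_{k+1}$ changes the relative entropy by
\[
\E\log\frac{\det(\lambda_k+M)}{\det(\lambda_{k+1}+M)}-\frac{n(\lambda_k-\lambda_{k+1})}t\,\E u
\le(1-e^{-h})\,D\,\Bigl(e^hU'-\frac Ut\Bigr)\le3h^2D .
\]
Thus $t:=t_K\le C$, and the law at time $t$ has entropy at most $(2\eta+o(1))D$ relative to $\gamma_{\lambda,t}$.

\emph{Step 3: bounded norms.} Fix a constant $B\ge2+t/\lambda$. Let $\mathcal A$ be the event that all $|a_i|^{2d}$ stay in $[\frac12,B]$ up to time $t$. By \eqref{eq:cov}, the drift of $|a_i|^{2d}$ lies in $[0,1/\lambda]$. Until the first exit, its martingale part has quadratic variation at most $C/n$. The exponential martingale inequality and the concentration of the initial norms give $\Pr(\mathcal A)\ge1-Cre^{-cn}$.

Let $\nu$ be the law at time $t$ conditioned on $\mathcal A$. Its density is at most $1+o(1)$ times the unconditioned one. So (i) follows from the first inequality in \eqref{eq:entropy}, and (ii) follows from Lemma~\ref{lem:heat}. Since $\tr M=D$, we have $\det(\lambda+M)\le(1+\lambda)^D$. Hence $\gamma_{\lambda,t}$ is at most $(1+1/\lambda)^D$ times a dilate of $\gamma_0$, under which the directions have law $\upsilon^{\otimes r}$. This gives the entropy bound in (iv).

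\emph{Step 4: concentration.} Let $\chi:(0,\infty)\to[0,1]$ be smooth and compactly supported, with $\chi(x)=1$ when $x^{2d}\in[\frac12,B]$. Modify \eqref{eq:sde} by multiplying $H(a_i)^{-1/2}$ by $\chi(|a_i|)$ and by forming $M$ from the vectors $b_i=\chi(|a_i|)a_i/|a_i|$. Write the new equation as $da=n^{-1/2}\Sigma(a)\,dW$, and let $\mu$ be the law of $(b_1,\dots,b_r)$ at time $t$ for this equation. The two processes agree on $\mathcal A$, so $\bar\nu\le2\mu$. Each symmetry $g$ in (iii) is unitary on $\C^D$ and satisfies $\Sigma(ga)=g\Sigma(a)g^{-1}$. This proves the invariance.

A Lipschitz function of a Hermitian matrix is Lipschitz for the Hilbert--Schmidt norm, with the same constant. Apply this to $(\lambda_k+x^2)^{-1/2}$ and $\left(\begin{smallmatrix}0&E\\E^*&0\end{smallmatrix}\right)$. As each block $E_i$ and $H(a_i)$ has $n$ columns, we obtain
\[
\|\Sigma(a)\|\le C,\qquad\|\Sigma(a)-\Sigma(a')\|_{\HS}\le C\sqrt n\,|a-a'| .
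\]
We now use the coupling argument of Djellout, Guillin and Wu \cite{DGW}. The initial Gaussian is produced from $a=0$ by running the equation with $\Sigma=I$ for one unit of time, so the starting point may be taken deterministic. Let $P$ have finite entropy $I_P$ relative to the law of the endpoint, and tilt Wiener measure by the corresponding density. By Girsanov's theorem, $dW=d\widetilde W+\beta\,dt$ under the tilted measure, where $\widetilde W$ is a Brownian motion and $\E\int|\beta|^2dt\le CI_P$. Let $a'$ solve the same equation driven by $\widetilde W$. Then
\[
\frac d{dt}\E|a-a'|^2\le C\,\E|a-a'|^2+\frac Cn\,\E|\beta|^2 .
\]
Gronwall's lemma gives $\E|a-a'|^2\le CI_P/n$ at the final time. So the law of the endpoint is concentrated, and so is its Lipschitz image $\mu$.
\end{proof}

\section{Spectral properties of Terracini matrices}\label{sec:spec}

To pass from \eqref{eq:gamma} to \eqref{eq:gauss} we must replace $\det(\lambda+M)$ by $\det M$. We therefore need to control all small eigenvalues of $M$, including the least one.

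For a list $b\in\B^s$ and $\theta\in(0,1]$ put
\[
G=G(b)=\theta(\theta+EE^*)^{-1},\qquad R=\theta(\theta+M)^{-1}.
\]
Let $G_j$ be the matrix $G$ of the list without $b_j$, and put $F_j=E_j^*G_jE_j$. The Schur complement formula and the inequality $G_j\ge G$ give
\begin{equation}\label{eq:schur}
R_{jj}=\theta(\theta+F_j)^{-1},\qquad \tr G_j\ge\tr G=N-sn+\tr R .
\end{equation}
For two lists $b,b'$ we have
\begin{equation}\label{eq:resolvent}
G-G'=\theta^{-1}G(E'E'^*-EE^*)G',\qquad\|E^*G\|\le\sqrt\theta .
\end{equation}
It follows that $\|G-G'\|\le2\theta^{-1/2}\|E-E'\|\le C\theta^{-1/2}|b-b'|$. In the same way, $\|G-G'\|_{\HS}\le C(n/\theta)^{1/2}|b-b'|$.

\subsection{Dependent summands}
We first show that $F_j$ is nearly scalar, although $b_j$ depends on the other vectors. Put $q=n^{-1/3}$. Call a pair $(b,c)\in\B^s\times\B$ \emph{tame} if
\[
|\langle b_j,b_k\rangle|\le q\quad\text{for all }j\ne k,\qquad\|E_j^*G(b)E(c)\|\le q\quad\text{for all }j .
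\]
Write $F(b,c)=E(c)^*G(b)E(c)$.

\begin{lemma}\label{lem:stable}
If $(b,c)$ and $(b',c)$ are tame and $|b-b'|\le K$ with $K\ge1$, then
\[
\|F(b,c)-F(b',c)\|\le CK^2\theta^{-1}n^{-1/9}.
\]
\end{lemma}

\begin{proof}
Put $h_j=b'_j-b_j$, and write $E'E'^*-EE^*=\sum_j(E_j'E_j'^*-E_jE_j^*)$ in \eqref{eq:resolvent}. At most $K^2n^{2/9}$ indices have $|h_j|>n^{-1/9}$. By tameness each contributes at most $Cq/\theta$, so their total is within the stated bound.

Let $I$ be the set of the other indices, and let $(v_j)_{j\in I}$ be a unit vector. Expand $E(b_j+h_j)-E(b_j)$. Since $d-1\ge2$, every term either contains a tensor factor $b_j$ or is at least quadratic in $h_j$. Thus
\[
(E'_j-E_j)v_j=\Sym(b_j\otimes\xi_j)+\zeta_j,\qquad|\xi_j|\le C|h_j||v_j|,\quad|\zeta_j|\le C|h_j|^2|v_j| .
\]
By Cauchy--Schwarz, $\sum_I|\zeta_j|\le CKn^{-1/9}$ and
\[
\Bigl|\sum_Ib_j\otimes\xi_j\Bigr|^2\le\sum_I|\xi_j|^2+q\Bigl(\sum_I|\xi_j|\Bigr)^2\le C(n^{-2/9}+qK^2).
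\]
So the submatrices indexed by $I$ satisfy $\|E'_I-E_I\|\le CKn^{-1/9}$. By \eqref{eq:resolvent}, these indices contribute at most $CK\theta^{-1/2}n^{-1/9}$.
\end{proof}

\begin{proposition}\label{prop:isotropy}
Let $s_0=\lfloor(1-\eps)r\rfloor$ and $\theta\in[\eps^4,1]$. Form $R$ from the first $s_0$ vectors of a list with law $\mu$. With overwhelming probability, the bound on the probability being uniform in $\theta$,
\[
\tr R\le N\sqrt\theta,\qquad\|R_{jj}\|\le2\theta/\eps\quad\text{for all }j\le s_0 .
\]
\end{proposition}

\begin{proof}
Let $b=(b_1,\dots,b_{s_0-1})$. The representation $S$ of $\mathrm U(n)$ is irreducible, so $\E G(b)=mI$ for a scalar $m$.

Let $c$ be either a fixed unit vector or $b_{s_0}$. We claim that $(b,c)$ is tame with overwhelming probability. Invariance under roots of unity gives $\E\langle b_j,b_k\rangle=0$. By \eqref{eq:resolvent}, $\sum_j\|E_j^*G(b)E(c)\|_{\HS}^2\le Cn$. By exchangeability each summand has mean at most $Cn/s_0\le C/n$. The functions in the definition of tameness are $C\eps^{-2}$-Lipschitz, so the claim follows from (C2).

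Now fix unit vectors $c,v$ and put $f(b)=\langle v,F(b,c)v\rangle$. Its mean is $m$. By the claim and (C2), the set of $b$ with $(b,c)$ tame and $|f-m|\le q$ has measure at least $\frac12$. By Lemma~\ref{lem:stable} with $K=1/\eps$, this set has distance at least $1/\eps$ from the set of $b$ with $(b,c)$ tame and $|f-m|>\frac12n^{-1/10}$. By (C1) the second set has measure at most $e^{-cn/\eps^2}$. A union bound over a $\frac14$-net of at most $9^{2n}$ vectors $v$ shows that the event
\begin{equation}\label{eq:bad}
(b,c)\text{ is tame}\quad\text{and}\quad\|F(b,c)-mI\|>n^{-1/10}
\end{equation}
has probability at most $e^{-cn/\eps^2}$ for each fixed unit vector $c$.

This probability is small enough to allow the dependent choice $c=b_{s_0}$. Let $\bar\nu_k$ be the law of the first $k$ directions, and put $I_k=\KL(\bar\nu_k\,|\,\bar\nu_{k-1}\otimes\upsilon)$. By exchangeability and convexity of relative entropy, $I_k$ is nondecreasing. By the chain rule and Proposition~\ref{prop:measure}(iv), $\sum_{k\le r}I_k\le CD$. Hence $I_{s_0}\le Cn/\eps$. Under $\bar\nu_{s_0-1}\otimes\upsilon$ the event \eqref{eq:bad} has probability at most $2e^{-cn/\eps^2}$. By \eqref{eq:entropy}, its probability under $\bar\nu_{s_0}$ is $O(\eps)$.

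Since $\bar\nu\le2\mu$, tameness also holds with probability $1-o(1)$ under $\bar\nu$. Using $\bar\nu\le2\mu$ once more, we find that $\|F_{s_0}-mI\|\le n^{-1/10}$ has $\mu$-probability at least $\frac14$. This norm and $\tr G_j/N$ are $C\eps^{-2}$-Lipschitz. By (C2) and exchangeability, with overwhelming probability,
\[
\|F_j-mI\|\le2n^{-1/10},\qquad|\tr G_j/N-m|\le q\qquad\text{for all }j\le s_0 .
\]
Put $x=\tr R/N$. By \eqref{eq:schur} we get $F_j\ge(x+\eps/2)I$, and therefore $\|R_{jj}\|\le\theta/(x+\eps/2)$. Summing the traces of these blocks gives $x\le\theta/x$. Both assertions follow.
\end{proof}

\subsection{The least eigenvalue}
Small diagonal blocks of $R$ mean that the eigenvectors for small eigenvalues are spread over many summands. Removing a few summands then eliminates them. Random selection is used in a similar way in restricted invertibility \cite{BT}. Let $\Pi$ be the spectral projection of $M$ for $[0,\theta]$. For a set $I$ of indices, let $P_I$ be the projection of $(\C^n)^s$ onto the corresponding blocks.

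\begin{lemma}\label{lem:delete}
Consider a random list of at most $r$ vectors whose law is invariant under permutations of $I$. Suppose that with probability $1-o(1)$,
\[
\|R_{jj}\|\le\delta\quad\text{for all }j\in I,\qquad\Pi P_I\Pi\ge\omega\Pi .
\]
Let $p\in(0,\frac12)$ satisfy $p|I|\to\infty$ and $p\omega/(\delta\log n)\to\infty$. Remove the last $\lceil\frac32p|I|\rceil$ indices of $I$. With probability $1-o(1)$, the remaining list has $\lambda_{\min}(M)\ge\theta p\omega/2$.
\end{lemma}

\begin{proof}
Let $T$ contain each element of $I$ independently with probability $p$. Since $\Pi\le2R$, we have $\|\Pi P_{\{j\}}\Pi\|\le2\delta$. Apply \eqref{eq:chernoff} on the range of $\Pi$. With probability $1-o(1)$ we get $\Pi P_T\Pi\ge\frac12p\omega\Pi$, and also $|T|\le\frac32p|I|$. Then $\|\Pi(1-P_T)\|^2\le1-p\omega/2$. So every unit vector $v$ with $P_Tv=0$ satisfies
\[
\langle v,Mv\rangle\ge\theta(1-|\Pi v|^2)\ge\theta p\omega/2 .
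\]
By invariance, we may replace $T$ by the last $|T|$ indices of $I$ without changing the probability. Removing further indices cannot decrease the least eigenvalue.
\end{proof}

\begin{corollary}\label{cor:det}
Let $s_1=\lfloor(1-3\eps)r\rfloor$, and let $M_1$ be the matrix $M$ of the first $s_1$ vectors. With $\mu$-probability $1-o(1)$,
\[
\lambda_{\min}(M_1)\ge\eps^5/2,\qquad\det(\lambda+M_1)\le e^{(4\sqrt\lambda+o(1))D}\det M_1 .
\]
\end{corollary}

\begin{proof}
For the first bound, apply Proposition~\ref{prop:isotropy} and Lemma~\ref{lem:delete} with $I=\{1,\dots,s_0\}$, $\theta=\eps^4$, $\delta=2\eps^3$, $\omega=1$ and $p=\eps$.

For the second, put $\varphi(\theta)=\tr\theta(\theta+M_1)^{-1}$. This function is increasing, and by interlacing it is at most the trace of $R$ for the first $s_0$ vectors. Apply Proposition~\ref{prop:isotropy} at $\eps^4$ and at all $4^{-k}\lambda\ge\eps^4$ with $k\ge0$. We get $\varphi(\theta)\le2N\sqrt\theta$ on $[\eps^4,\lambda]$, and so
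\[
\log\frac{\det(\lambda+M_1)}{\det(\eps^4+M_1)}=\int_{\eps^4}^\lambda\varphi(\theta)\frac{d\theta}\theta\le4N\sqrt\lambda .
\]
By the first bound,
\[
\log\frac{\det(\eps^4+M_1)}{\det M_1}\le\eps^4\tr M_1^{-1}\le(1+2/\eps)\,\varphi(\eps^4)=o(N).\qedhere
\]
\end{proof}

\subsection{Adding independent summands}
For $d\ge7$ we can replace almost all of the removed vectors by independent ones. Put
\[
\tau=\eps^3/n,\qquad s_2=\lfloor(1-\tau)N/n\rfloor,\qquad s_3=\lfloor(1-2\tau)N/n\rfloor .
\]

\begin{proposition}\label{prop:fresh}
Let $d\ge7$. Extend the first $s_1$ vectors of a list with law $\mu$ by $s_3-s_1$ independent vectors with law $\upsilon$. With probability $1-o(1)$, the extended list has $\lambda_{\min}(M)\ge n^{-4}$.
\end{proposition}

\begin{proof}
We first extend the list to length $s_2$. Its law is concentrated and $\mathrm U(n)$-invariant. Let $I$ be the set of new indices, and put $\theta=\tau^2\eps^{10}$. Fix $j\in I$ and write
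\[
g=\tr G_j/N,\qquad m=\E g\ge\tau,\qquad X=G_jE_j .
\]
For fixed $b_j$, the mean of $F_j$ over the other vectors is $mI$. We estimate its gradient with respect to those vectors. If $\partial$ is one of the $2n$ real partial derivatives in $b_k$, with $k\ne j$, then
\[
\partial F_j=-\theta^{-1}X^*\bigl((\partial E_k)E_k^*+E_k(\partial E_k)^*\bigr)X .
\]
Therefore
\[
|\nabla F_j|^2\le4\theta^{-2}\sum_{k\ne j}A_kB_k,\qquad A_k=\sum_\partial\|X^*\partial E_k\|_{\HS}^2,\quad B_k=\|E_k^*X\|_{\HS}^2 .
\]
Averaging over $b_j$ alone gives $\E_{b_j}XX^*=(n/N)G_j^2$. Hence $\E_{b_j}A_k\le Cn^3/N$ and $\sum_k\E_{b_j}B_k\le n\theta g$. Both $A_k$ and $B_k$ are nonnegative polynomials of bounded degree in $b_j$ and $\bar b_j$. Hypercontractivity and the inequalities of H\"older and Minkowski yield
\[
\bigl\||\nabla F_j|^2\bigr\|_{L^p(b_j)}\le C_p\,\frac{n^4g}{N\theta}.
\]
The function $g$ is $C(n/(N\theta))^{1/2}$-Lipschitz, so $\|g\|_{L^p}\le m+C_p(N\theta)^{-1/2}\le2m$. Apply (C3) for fixed $b_j$ and then integrate over $b_j$. Since $d\ge7$,
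\[
m^{-2}\,\bigl\|\,\|F_j-mI\|_{\HS}^2\bigr\|_{L^p}\le\frac{C_p\,n^3}{N\theta m}\le\frac{C_p\,n^6}{N\eps^{19}}\le n^{-1/2}.
\]
As $p$ can be taken arbitrarily large, with overwhelming probability $F_j\ge\frac\tau2I$ for all $j\in I$. By \eqref{eq:schur}, we then have $\|R_{jj}\|\le\delta:=2\tau\eps^{10}$.

It remains to find $\omega$. Put $\kappa=\eps^5/2$ and $K=1/(32\eps)$. Since $\E E_IE_I^*\le I$, the second bound in \eqref{eq:chernoff} gives $\|E_I\|^2\le K$ with probability $1-o(1)$. For a unit vector $v$ in the range of $\Pi$ we have $|Ev|\le\sqrt\theta$. So Corollary~\ref{cor:det} gives
\[
\sqrt\kappa\,(1-|P_Iv|)\le\sqrt\theta+\sqrt K\,|P_Iv| .
\]
Since $\theta\le\kappa/4$, we get $|P_Iv|^2\ge\kappa/(16K)=\eps^6=:\omega$. Lemma~\ref{lem:delete} with $p=\tau$ removes at most $s_2-s_3$ vectors and gives $\lambda_{\min}(M)\ge\tau^3\eps^{16}/2\ge n^{-4}$.
\end{proof}

\section{Estimating the volume}\label{sec:vol}

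We now combine Sections~\ref{sec:bm} and~\ref{sec:spec} to bound \eqref{eq:gauss} from below.

\begin{proposition}\label{prop:volume}
Let $s=s_1$, or let $d\ge7$ and $s=s_3$. Then $\delta_s\ge d^{(1-o(1))N}$.
\end{proposition}

\begin{proof}
Fix $\lambda,\eta\in(0,1)$, and take $t$ and $\nu$ from Proposition~\ref{prop:measure}. Let $a$ have law $\nu$. Form $a'\in(\C^n)^s$ by keeping $a_1,\dots,a_{s_1}$ and adding $s-s_1$ independent vectors. Each of these has the normalized measure $\vol$ on $\{1\le|c|^{2d}\le2\}$, and we call their joint law $\rho$. Since $\bar\nu\le2\mu$, Corollary~\ref{cor:det} and Proposition~\ref{prop:fresh} apply to the directions of $a'$.

Only $O(\eps r)$ vectors are removed or added. A factor $e^{O(n\log n)}$ for each of them therefore amounts to $e^{o(D)}$. This applies in particular to their volumes, because $\vol\{|c|^{2d}\le x\}=(\pi dx)^n/n!$.

We compare the determinants first. Hadamard's inequality for the Schur complement gives $\det(\lambda+M(a))\le2^{(r-s_1)n}\det(\lambda+M_1)$. Also $\det M(a')\ge\lambda_{\min}(M(a'))^{(s-s_1)n}\det M_1$. Hence, with probability $1-o(1)$,
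\begin{equation}\label{eq:e1}
\det(\lambda+M(a))\le e^{(4\sqrt\lambda+o(1))D}\det M(a').
\end{equation}

Next we compare the sums. Exchangeability and Proposition~\ref{prop:measure}(ii) give $\operatorname{Re}\E\langle a_1^d,a_2^d\rangle\le C/r$. So a sum of $k$ specified terms $a_i^d$ has mean square at most $Ck$. The added terms are independent, bounded and centered. Thus $\E|\Phi_s(a')-\Phi_r(a)|^2\le C\eps r$, while $\E|\Phi_r(a)|^2\le Cr$. By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:e2}
|\Phi_s(a')|^2\le|\Phi_r(a)|^2+o(r).
\end{equation}
Finally, by \eqref{eq:entropy}, Proposition~\ref{prop:measure}(i) and Markov's inequality, with probability at least $\frac12$,
\begin{equation}\label{eq:e3}
\frac{d\nu}{d\gamma_{\lambda,t}}(a)\le e^{7\eta D}.
\end{equation}

Let $\Omega$ be the set on which \eqref{eq:e1}--\eqref{eq:e3} hold and all $|a_i|\le C$. Then $(\nu\otimes\rho)(\Omega)\ge\frac14$, and so $(\gamma_{\lambda,t}\otimes\rho)(\Omega)\ge\frac14e^{-7\eta D}$. By \eqref{eq:gamma}, the density of $\gamma_{\lambda,t}\otimes\rho$ with respect to $\vol$ is bounded on $\Omega$ by
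\[
d^{-D}\,e^{(4\sqrt\lambda+o(1))D}\Bigl(\frac n{\pi t}\Bigr)^{sn}e^{-n|\Phi_s(a')|^2/t}\det M(a').
\]
Integrate over the removed vectors, and then over $a'$ using \eqref{eq:gauss} with $\beta=n/t$. This gives
\[
\delta_s\ge d^D\,e^{-(7\eta+4\sqrt\lambda+o(1))D}.
\]
The integer $s$ does not depend on $\lambda$ or $\eta$. We let $n\to\infty$ and then $\lambda,\eta\to0$.
\end{proof}

\section{Recursion on the number of variables}\label{sec:rec}

The estimates above require $sn<N$, while counting decompositions of a general form requires $sn=N$. We close this gap by a counting version of the differential Horace method of Alexander and Hirschowitz \cite{AH}.

\subsection{Summands with prescribed directions}
For $sn+e=N_d(n)$ and general $\ell_1,\dots,\ell_e\in\C^n$, let $\delta_{s,e}(n)$ be the degree of the map
\[
(\C^n)^s\times\C^e\longrightarrow S,\qquad(a,x)\longmapsto\Phi_s(a)+\sum_{j=1}^ex_j\ell_j^d .
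\]
Nondegenerate solutions persist under perturbation. So $\delta_{s,e}(n)$ is at least the number of nondegenerate preimages of any point, for any choice of the $\ell_j$.

\begin{lemma}\label{lem:simple}
We have $\binom Ne^{-1}\delta_s(n)\le\delta_{s,e}(n)\le\delta_s(n)$.
\end{lemma}

\begin{proof}
The number $\delta_{s,e}$ is the degree of $\Phi_s$ followed by the projection modulo the $\ell_j^d$. This gives the upper bound. For the lower bound, choose a basis of $S$ consisting of $d$-th powers. The first equality in \eqref{eq:gauss} holds for every Hermitian norm, and we use the one that makes this basis orthonormal. For a set $I$ of $sn$ coordinates, let $\Phi_I$ and $J_I$ be the corresponding parts of $\Phi_s$ and $J$. By the Cauchy--Binet formula,
\[
\delta_s\le\sum_I\pi^{-sn}\int e^{-|\Phi_I|^2}|\det J_I|^2\,da=\sum_I\deg\Phi_I\le\binom Ne\delta_{s,e}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:horace}
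Let $d\ge7$, $0\le e\le n^{d-1}$ and $0\le f\le n^{d-2}/\log n$. Suppose that
\[
s_+(n+1)+e=N_d(n+1),\qquad sn+e+f=N_d(n).
\]
Then $\delta_{s_+,e}(n+1)\ge\delta_{s,e+f}(n)$.
\end{lemma}

\begin{proof}
Write $V=V_0\oplus\C z$ with $V_0=\C^n$. We regard symmetric tensors as polynomials and put $\partial=\partial/\partial z$. Let $m=s_+-s-f$. Subtracting the two hypotheses gives
\[
s+fn+m(n+1)=N_{d-1}(n+1).
\]
Since $s\sim n^{d-1}/d!$, we have $m\sim(d-1)n^{d-2}/d!$. For large $n$ it follows that
\begin{equation}\label{eq:counts}
(m+f)n\le N_{d-1}(n),\qquad m\le N_{d-2}(n),\qquad m(n+1)\ge N_{d-2}(n+1).
\end{equation}

We claim that for general $a_i,\ell_j\in V_0$ and $c_k\in V$,
\begin{equation}\label{eq:direct}
\Sym^{d-1}V=\bigoplus_{i=1}^s\C a_i^{d-1}\oplus\bigoplus_{j=1}^f\ell_j^{d-2}V_0\oplus\bigoplus_{k=1}^mc_k^{d-2}V .
\end{equation}
To see that the last two groups are independent, specialize the $c_k$ to general points of $V_0$. Then $c_k^{d-2}V=c_k^{d-2}V_0\oplus\C c_k^{d-2}z$, and independence follows from the Alexander--Hirschowitz theorem and the first two inequalities in \eqref{eq:counts}. Next, for $c\notin V_0$ and $p\ge1$, the operator $\partial$ maps $c^pV$ isomorphically onto $c^{p-1}V$. By the third inequality, the spaces $c_k^{d-3}V$ span $\Sym^{d-2}V$. So the last group spans $\Sym^{d-1}V$ modulo $\ker\partial=\Sym^{d-1}V_0$. This kernel is spanned by powers, and hence general $a_i^{d-1}$ complete the direct sum. This proves the claim.

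Choose general $\ell_1,\dots,\ell_{e+f}\in V_0$, $c_1,\dots,c_m\in V$ and $T\in\Sym^dV_0$. For small $\xi\ne0$ consider the equation
\begin{multline}\label{eq:deform}
\sum_{i=1}^s(a_i+\xi^3\beta_iz)^d+\sum_{j\le f}x_j\Bigl(\ell_j+\xi v_j+\frac{\xi^2}{x_j}z\Bigr)^d+\sum_{k=1}^m(c_k+\xi^3y_k)^d+\sum_{j>f}x_j\ell_j^d\\
=T+d\,\xi^2z\sum_{j\le f}\ell_j^{d-1}+\sum_{k=1}^mc_k^d
\end{multline}
in the unknowns $a_i,v_j\in V_0$, $\beta_i\in\C$, $x_j\in\C^*$ and $y_k\in V$. It is equivalent to the two equations obtained by setting $z=0$ and by applying $(d\xi^3)^{-1}\partial$. These extend holomorphically to $\xi=0$, where they read
\[
\sum_ia_i^d+\sum_{j=1}^{e+f}x_j\ell_j^d=T,\qquad
\sum_i\beta_ia_i^{d-1}+(d-1)\sum_{j\le f}\ell_j^{d-2}v_j+\sum_k\partial(c_k^{d-1}y_k)=0 .
\]
The first equation has $\delta_{s,e+f}(n)$ nondegenerate solutions, with distinct lists $a$. Since $T$ is general, all of them satisfy \eqref{eq:direct} and have $x_j\ne0$. By \eqref{eq:direct}, the second equation is then an invertible linear system in $(\beta,v,y)$. By the implicit function theorem, \eqref{eq:deform} has at least $\delta_{s,e+f}(n)$ nondegenerate solutions with distinct lists $a$.

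For $\xi\ne0$, each branch of $(x_j,v_j)\mapsto x_j^{1/d}(\ell_j+\xi v_j+\xi^2z/x_j)$ is a local biholomorphism to $V$. So the left side of \eqref{eq:deform} is a sum of $s_+$ free powers and $e$ powers with prescribed directions, written in local coordinates. The inequality follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge7$. We first show that
\begin{equation}\label{eq:top}
\delta_r(n)\ge d^{(1-o(1))N}.
\end{equation}
Start from $\delta_{r,e}(n)$ with $e=N-rn<n$. Apply Lemma~\ref{lem:horace} a total of $\lfloor\eps n\rfloor$ times, lowering the number of variables by one each time. At each step choose $f\in[\eps n^{d-2},\eps n^{d-2}+n]$ so that the required divisibility holds. We arrive at
\[
n'=n-\lfloor\eps n\rfloor,\qquad e'\sim\eps^2n^{d-1},\qquad s'n'+e'=N':=N_d(n')\sim N .
\]
Since $e'/N'\sim d!\,\eps^2/n$ is much larger than $\tau$, we have $s'\le s_3(n')$. By Lemmas~\ref{lem:simple} and~\ref{lem:horace} and by \eqref{eq:submult},
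\[
\delta_r(n)\ge\delta_{s',e'}(n')\ge N^{-e'}\delta_{s'}(n')\ge(dN)^{-e'}\,\delta_{s_3(n')}(n').
\]
As $e'\log N=o(N)$, Proposition~\ref{prop:volume} gives \eqref{eq:top}.

Now put $s_*=r$ if $d\ge7$, and $s_*=s_1$ otherwise. In both cases $s_*\ge\alpha N/n$ for large $n$. By \eqref{eq:submult}, the deficit $L_s=sn\log d-\log\delta_s$ is nonnegative and superadditive in $s$. By \eqref{eq:top} and Proposition~\ref{prop:volume}, $L_{s_*}=o(N)$. Therefore, uniformly in $1\le s\le s_*$,
\[
0\le\frac{L_s}{sn}\le\frac{L_{s_*}}{\lfloor s_*/s\rfloor\,sn}\le\frac{2L_{s_*}}{s_*n}=o(1).
\]
So $\delta_s=d^{(1-o(1))sn}$. Since $\log(d^s s!)=O(s\log n)=o(sn)$, both parts of the theorem follow from \eqref{eq:delta}.
\end{proof}

\end{document}
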